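\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{citedtheorem}{Theorem}
\renewcommand{\thecitedtheorem}{\Alph{citedtheorem}}
\newcommand{\A}{\mathcal A}

\title{Gr\"unbaum's digon conjecture: the non-simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arrangement of pseudocircles is a family of simple closed curves in
which every two curves meet in exactly two points and cross at both.
Gr\"unbaum conjectured in 1972 that an arrangement of $n$ pseudocircles
has at most $2n-2$ digons, unless all its curves pass through the same
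two points. Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay proved
this when no three curves are concurrent. We deduce the conjecture in
its original form, with points of arbitrary multiplicity, by a deletion
step and a local redrawing. As a consequence, every such arrangement
has an intersection point on at most three curves, and for $n\ge226$ it
has at least $n-1$ of them. Neither the number three nor the bound $n-1$
can be improved.
\end{abstract}

\section{Introduction}

A \emph{pseudocircle} is a simple closed curve on the sphere. In this
paper, an \emph{arrangement} is a finite family $\A$ of at least two
pseudocircles, any two of which have exactly two common points and cross
at both. The intersection points are the \emph{vertices} of $\A$. They
cut the curves into \emph{edges}, and the curves cut the sphere into
\emph{faces}. A \emph{digon} is a face bounded by two edges. We write
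$n$ for the number of curves and $p_2(\A)$ for the number of digons.

The \emph{multiplicity} $k(v)$ of a vertex $v$ is the number of curves
through it. An arrangement is \emph{simple} if all multiplicities equal
two. It is \emph{trivial} if all its curves pass through the same two
points, in which case it has $2n$ digons. Gr\"unbaum's digon
conjecture~\cite[Conjecture~3.6]{Grunbaum} states that every nontrivial
arrangement satisfies $p_2(\A)\le2n-2$. He gave examples attaining this
bound for every $n\ge4$.

For circles, Alon, Last, Pinchasi and Sharir~\cite{ALPS} proved the
bound $20n-2$. Pinchasi~\cite{Pinchasi} showed that at most $2n-2$ of
the digons are convex, and Ackerman, Dam\'asdi, Keszegh, Pinchasi and
Raffay~\cite{Circles} proved the conjecture for simple arrangements of
circles. For pseudocircles, Agarwal, Nevo, Pach, Pinchasi, Sharir and
Smorodinsky~\cite{ANPPSS} obtained a linear bound and settled the
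simple cylindrical case. Felsner, Roch and Scheucher~\cite{FRS} treated
simple arrangements in which three curves pairwise form digons.
Finally, Ackerman et al.~\cite{Simple} proved the conjecture for all
simple arrangements. As pointed out in~\cite[Section~1.1]{FRS},
Gr\"unbaum's formulation also includes non-simple arrangements. To our
knowledge, this case has remained open, even for circles.

We settle it by a short reduction to the simple case.

\begin{theorem}\label{thm:digons}
Every nontrivial arrangement $\A$ of $n$ pseudocircles, simple or not,
satisfies
\[
 p_2(\A)\le2n-2.
\]
If two digons of $\A$ share an edge, then $p_2(\A)\le2n-3$.
\end{theorem}

The non-simple case is the one needed for questions of
Sylvester--Gallai type. Call a vertex \emph{light} if its multiplicity
is at most three. Alon et al.~\cite{ALPS} combined their digon bound
with Euler's formula to find a light vertex in every sufficiently large
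family of pairwise intersecting circles that is not a pencil; for
pseudocircles, see also~\cite{ANPPSS}. Those papers allow tangencies,
which we do not consider. For crossing curves, Theorem~\ref{thm:digons}
removes the assumption that the family is large, and it gives the exact
minimum number of light vertices for large $n$.

\begin{theorem}\label{thm:light}
Every nontrivial arrangement of $n$ pseudocircles has a light vertex.
If $n\ge226$, then it has at least $n-1$ light vertices, and this bound
is attained.
\end{theorem}

The one substantial result that we use without proof is the simple case
of the conjecture.

\begin{citedtheorem}[Ackerman et al.~{\cite[Theorem~1]{Simple}}]
\label{thm:simple}
A simple arrangement of $n\ge3$ pairwise crossing pseudocircles has at
most $2n-2$ digons.
\end{citedtheorem}

An arbitrary perturbation of a multiple point can destroy the digons at
that point, so Theorem~\ref{thm:simple} does not apply directly. In
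Section~\ref{sec:facts} we show that a curve with a digon on both sides
of one edge bounds no other digon. In Section~\ref{sec:redrawing} we
show that, in the absence of such edges, all multiple points can be
removed without losing a digon. Section~\ref{sec:deletion} combines
these facts to prove Theorem~\ref{thm:digons}.
Section~\ref{sec:light} contains the proof of Theorem~\ref{thm:light}
and arrangements of circles with no vertex of multiplicity two.

\section{Curves and their digons}\label{sec:facts}

The vertices and edges of an arrangement form a loopless graph embedded
in the sphere. This graph is a union of cycles, any two of which share
two vertices. It is therefore $2$-connected, and every face is bounded
by a cycle. The two \emph{sides} of a pseudocircle are the components of
its complement. If $X$ and $Y$ are curves of an arrangement, then $X$
meets each side of $Y$ in a single open arc. A curve \emph{supports} a
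digon if it contains one of the edges of that digon.

\begin{lemma}\label{lem:facts}
The following hold in every nontrivial arrangement.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{fact:three} Every curve contains at least three vertices.
\item\label{fact:pair} Every digon is supported by two distinct curves,
and no two digons are supported by the same pair of curves.
\item\label{fact:shared} If an edge of a curve $Y$ lies on two digons,
then $Y$ supports no other digon.
\end{enumerate}
\end{lemma}

\begin{proof}
If a curve contains only two vertices, then every other curve passes
through both, and the arrangement is trivial. This
proves~\ref{fact:three}. In particular, distinct edges of one curve have
distinct pairs of endpoints.

The two edges of a digon have the same endpoints $v,w$, so they lie on
distinct curves $X,Y$, and $X\cap Y=\{v,w\}$. Each of $X$ and $Y$ has
only one edge joining $v$ to $w$. A second digon supported by $X$ and
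$Y$ would therefore have the same boundary as the first. The two digons
and their boundary would cover the sphere, leaving no room for a third
vertex. This proves~\ref{fact:pair}.

For~\ref{fact:shared}, let $e$ be an edge of $Y$ with a digon on each
side, and suppose that $Y$ supports a further digon $D$. Then $D$ is
bounded by an edge $e'\ne e$ of $Y$ and an edge of another curve $W$.
Let $H^+$ be the side of $Y$ containing $D$, and let $H^-$ be the other
side. Let $Z$ be the curve that, together with $Y$, supports the digon
at $e$ in $H^-$.

The set $Z\cap Y$ consists of the endpoints of $e$, and $W\cap Y$
consists of the endpoints of $e'$. These pairs are different, so
$W\ne Z$ and $|W\cap Z\cap Y|\le1$. The arc $W\cap H^+$ is the
interior of an edge of $D$, so $W$ and $Z$ do not meet in $H^+$.
Likewise $Z\cap H^-$ is the interior of an edge, so they do not meet in
$H^-$. Hence $W$ and $Z$ have at most one common point, a
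contradiction.
\end{proof}

The argument for~\ref{fact:shared} adapts the known observation that,
in a simple arrangement of at least three curves, all digons supported
by a curve lie on the same side of it; see Felsner and
Scheucher~\cite{FS}. That observation also shows that two digons
sharing an edge cannot both survive in a simple perturbation.

\section{Multiple points and the redrawing argument}\label{sec:redrawing}

Shared edges turn out to be the only obstruction to keeping all digons.

\begin{lemma}\label{lem:redraw}
Let $\A$ be a nontrivial arrangement of $n$ pseudocircles in which no
two digons share an edge. Then there is a simple arrangement $\A'$ of
$n$ pseudocircles with $p_2(\A')\ge p_2(\A)$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint small closed disks around the vertices of
multiplicity at least three. Let $\Delta$ be the disk around such a
vertex $v$, and put $k=k(v)$. Up to a homeomorphism, the arrangement
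meets $\Delta$ in $2k$ radii. We call their endpoints on
$\partial\Delta$ \emph{ends}. Each curve through $v$ has two ends. Any
two of these curves cross at $v$, so their ends alternate on
$\partial\Delta$. In particular, consecutive ends belong to different
curves.

The ends cut $\partial\Delta$ into $2k$ intervals. Call an interval
\emph{marked} if its interior lies in a digon. The two curves at the
ends of a marked interval support that digon, and we call them a
\emph{marked pair}. We need two properties of the marked intervals.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{mark:disjoint} No two marked intervals have a common end,
since the edge through that end would lie on two digons.
\item\label{mark:pairs} Different marked intervals give different marked
pairs. Indeed, a digon has only one corner at $v$, so the intervals lie
in different digons, and Lemma~\ref{lem:facts}\ref{fact:pair} applies.
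\end{enumerate}

Erase the arrangement inside $\Delta$, and divide $\Delta$ into a thin
outer annulus and a round inner disk $\Delta_0$. Continue every end
across the annulus by a strand. The two strands starting at the ends of
a marked interval cross each other once, and there are no other
intersections between strands. This is possible by~\ref{mark:disjoint}.
For each curve, join the two points where its strands reach
$\partial\Delta_0$ by a straight chord. After a small displacement of
these points, no three chords are concurrent.

The cyclic order of the strands on $\partial\Delta_0$ arises from their
order on $\partial\Delta$ by exchanging the two ends of every marked
interval. Exchanging two consecutive ends, belonging to curves $X$ and
$Y$, changes whether the ends of $X$ and $Y$ alternate. It does not
affect this property for any other pair of curves. By~\ref{mark:pairs},
each marked pair undergoes exactly one such exchange. Thus a marked pair
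crosses once in the annulus and has disjoint chords. Any other pair of
curves through $v$ is disjoint in the annulus and has crossing chords.

We have therefore replaced the $k$ arcs through $v$ by simple arcs with
the same ends, any two of which cross exactly once and no three of
which are concurrent. Doing this in every chosen disk produces a simple
arrangement $\A'$ of $n$ pseudocircles.

Finally, let $D$ be a digon of $\A$. The part of $D$ outside the disks
is unchanged. If $D$ has a corner in a disk $\Delta$, then the two
strands leaving its marked interval cross each other before either
meets any other curve. Together with the interval, they bound a region
that no curve enters. Hence the corner of $D$ at the centre of $\Delta$
is replaced by a single corner in the annulus. It follows that $D$
becomes a digon of $\A'$, and distinct digons remain distinct.
\end{proof}

\section{Shared edges and the deletion step}\label{sec:deletion}

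\begin{proof}[Proof of Theorem~\ref{thm:digons}]
We use induction on $n$. There is nothing to prove for $n=2$, since
every arrangement of two curves is trivial. Let $n\ge3$. If no two
digons of $\A$ share an edge, then Lemma~\ref{lem:redraw} and
Theorem~\ref{thm:simple} give $p_2(\A)\le2n-2$.

Now suppose that an edge $e=vw$ of a curve $Y$ lies on two digons. Let
$X$ and $Z$ be their other supporting curves. These are distinct by
Lemma~\ref{lem:facts}\ref{fact:pair}, and $X\cap Z=\{v,w\}$. Put
$\A^-=\A\setminus\{Y\}$. If $\A^-$ were trivial, then all its curves
would pass through $v$ and $w$. Since $Y$ does so too, $\A$ would be
trivial. Thus $\A^-$ is nontrivial.

When $Y$ is deleted, the two digons at $e$ merge into one face. This
face is bounded by an edge of $X$ and an edge of $Z$, so it is a digon.
By Lemma~\ref{lem:facts}\ref{fact:shared}, every other digon of $\A$ is
supported by two curves different from $Y$, and it remains a digon of
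$\A^-$. The induction hypothesis now gives
\[
 p_2(\A)\le p_2(\A^-)+1\le2(n-1)-2+1=2n-3.\qedhere
\]
\end{proof}

\section{Light vertices and the counting argument}\label{sec:light}

Let $\A$ be a nontrivial arrangement of $n$ pseudocircles. Write $t_k$
for the number of vertices of multiplicity $k$, and $\ell=t_2+t_3$ for
the number of light vertices. The remaining vertices are \emph{heavy}.
Let $\rho(C)$ be the number of vertices on a curve $C$, and let
\[
 m=\sum_{C\in\A}\rho(C)=\sum_v k(v)
\]
be the number of edges. If $d(F)$ denotes the number of edges of a face
$F$, then $\sum_Fd(F)=2m$, and Euler's formula takes the form
\[
 \sum_v\bigl(3-k(v)\bigr)+\sum_F\bigl(3-d(F)\bigr)=6.
\]
Only digons contribute positively to the second sum. Together with
Theorem~\ref{thm:digons}, this gives
\begin{equation}\label{eq:euler}
 \sum_{v\text{ heavy}}\bigl(k(v)-3\bigr)
 \le t_2+p_2(\A)-6\le t_2+2n-8.
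\end{equation}
We estimate the left-hand side by distributing it among the curves.

\begin{lemma}\label{lem:charge}
We have $6n\ell\ge(m-2n)(n-9)+8n$.
\end{lemma}

\begin{proof}
Give each heavy vertex $v$ charge $k(v)-3$, and divide this charge
equally among the curves through $v$. If $k=k(v)$, then $4\le k\le n$,
so each of these curves receives
\[
 1-\frac3k=\frac14+\frac{3(k-4)}{4k}\ge\frac14+\frac{3(k-4)}{4n}.
\]
Consider a curve $C$ with $h$ heavy and $s$ light vertices, so that
$h+s=\rho(C)$. Every other curve meets $C$ twice, and hence
$\sum_{v\in C}(k(v)-1)=2n-2$. A light vertex contributes at most two to
this sum. The sum of $k(v)-4$ over the heavy vertices of $C$ is
therefore at least $2n-2-2s-3h$. Thus the total charge $w(C)$ received
by $C$ satisfies
\[
 4n\,w(C)\ge nh+3(2n-2-2s-3h)=(n-9)\rho(C)-(n-3)s+6n-6.
\]
The numbers $s$ add up to $2t_2+3t_3$ over all curves. Summing and
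applying~\eqref{eq:euler}, we obtain
\[
 4n(t_2+2n-8)\ge(n-9)m-(n-3)(2t_2+3t_3)+6n^2-6n.
\]
This rearranges to
\[
 4nt_2+(n-3)(2t_2+3t_3)\ge(m-2n)(n-9)+8n,
\]
and the left-hand side is at most $6n\ell$.
\end{proof}

Lemma~\ref{lem:charge} gives many light vertices when there are many
edges. When there are few, we use a large \emph{pencil}, that is, a set
of at least two curves through two common \emph{base points}. The next
lemma follows the familiar count for a point set with many collinear
points, as in Kelly and Moser~\cite{KM}.

\begin{lemma}\label{lem:pencil}
Let $p$ be the largest size of a pencil in $\A$, and put $q=n-p$. Then
$q\ge1$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{pen:rho} Every curve $C$ satisfies
$n-1\le(p-1)\binom{\rho(C)}2$.
\item\label{pen:edges} We have $m\ge p(q+3)$.
\item\label{pen:light} We have $\ell\ge q(n-2q+1)$.
\end{enumerate}
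\end{lemma}

\begin{proof}
We have $q\ge1$ because $\A$ is nontrivial. Every curve other than $C$
passes through two vertices of $C$, and at most $p-1$ of them pass
through any given two. This proves~\ref{pen:rho}.

Fix a pencil of size $p$, and call the other $q$ curves \emph{outside}
curves. By maximality, an outside curve $W$ misses at least one base
point. It therefore meets every curve of the pencil in a vertex that is
not a base point. Such a vertex lies on exactly one curve of the pencil.
Choosing one for each curve of the pencil gives a set $S_W$ of $p$
distinct vertices on $W$. Each curve of the pencil has at least three
vertices by Lemma~\ref{lem:facts}\ref{fact:three}, so $m\ge pq+3p$.
This proves~\ref{pen:edges}.

For $v\in S_W$, let $j(v)=k(v)-2$ be the number of outside curves other
than $W$ through $v$. Give the pair $(W,v)$ weight $1-j(v)/2$. Since
$\sum_{v\in S_W}j(v)\le2(q-1)$, the total weight of all pairs is at
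least $q(p-q+1)$. A vertex of multiplicity two occurs in at most one
pair, of weight $1$. A vertex of multiplicity three occurs in at most
two pairs, each of weight $1/2$. Pairs containing a heavy vertex have
nonpositive weight. The total weight is therefore at most $\ell$, which
proves~\ref{pen:light}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
By Lemma~\ref{lem:facts}\ref{fact:three}, we have $m\ge3n$, so
Lemma~\ref{lem:charge} gives $\ell>0$ for $n\ge9$. Suppose that
$n\le8$ and $\ell=0$. Every curve $C$ then satisfies
$3\le\rho(C)\le(2n-2)/3$. Hence $n\ge6$ and $m\le4n$, and
Lemma~\ref{lem:charge} gives the contradiction
\[
 0\ge2n(n-9)+8n=2n(n-5)>0.
\]
This proves the first assertion.

Next, suppose that $n\ge226$ and $\ell\le n-2$. By
Lemma~\ref{lem:charge},
\[
 (m-2n)(n-9)\le n(6n-20)<7n(n-9),
\]
so $m<9n$. Some curve therefore has at most eight vertices, and
Lemma~\ref{lem:pencil}\ref{pen:rho} gives $225\le28(p-1)$. Thus
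$p\ge10$. If $p\le n/2$, then Lemma~\ref{lem:pencil}\ref{pen:edges}
gives
\[
 m\ge p(n-p+3)\ge10(n-7)\ge9n,
\]
a contradiction. Hence $1\le q\le(n-1)/2$. The function $q(n-2q+1)$ is
concave and equals $n-1$ at both ends of this interval.
Lemma~\ref{lem:pencil}\ref{pen:light} now gives $\ell\ge n-1$, again a
contradiction.

For equality, take $n-1$ concurrent lines in the plane and one further
line that misses their common point and is parallel to none of them.
After adding the point at infinity, they form a nontrivial arrangement
of $n$ circles on the sphere. It has one vertex of multiplicity $n$, one
of multiplicity $n-1$, and $n-1$ of multiplicity two.
\end{proof}

Multiplicity three cannot be replaced by two in
Theorem~\ref{thm:light}. This is shown by finite pieces of the classical
hexagonal web formed by three pencils of circles. The same examples come
within one of the bound in Theorem~\ref{thm:digons}.

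\begin{proposition}\label{prop:web}
For every $r\ge2$, there is a nontrivial arrangement of $n=3r$ circles
that has no vertex of multiplicity two and has at least $2n-3$ digons.
\end{proposition}

\begin{proof}
We work on the Riemann sphere and take arguments modulo $\pi$. Put
\[
 \Theta=\left\{\frac{(3j+1)\pi}{3r}:0\le j<r\right\}.
\]
Then $0\notin\Theta$, and $a,b\in\Theta$ implies $-a-b\in\Theta$. The
M\"obius maps
\[
 f_0(z)=z,\qquad f_1(z)=\frac1{1-z},\qquad f_2(z)=\frac{z-1}z
\]
form a cyclic group that permutes $0,1,\infty$, and
$f_0(z)f_1(z)f_2(z)=-1$. For $i\in\{0,1,2\}$ and $a\in\Theta$, let
$C_{i,a}$ be the closure of the set on which $\arg f_i(z)=a$. This is a
circle through exactly two of the points $0,1,\infty$. For each $i$,
the $r$ circles $C_{i,a}$ form a pencil.

Consider two circles from different pencils. By the cyclic symmetry, we
may take them to be $C_{0,a}$ and $C_{1,b}$. These are the line through
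$0$ with direction $a$ and the line through $1$ with direction $-b$.
They are not parallel, since $-a-b\in\Theta$ is nonzero. They therefore
cross at $\infty$ and at one point $z\notin\{0,1,\infty\}$. At that
point $\arg f_2(z)=-a-b\in\Theta$, so $z$ also lies on a circle of the
third pencil.

The circles thus form a nontrivial arrangement in which $0,1,\infty$
have multiplicity $2r\ge4$ and all other vertices have multiplicity
three. The first inequality in~\eqref{eq:euler} shows that it has at
least $6+3(2r-3)=2n-3$ digons.
\end{proof}

\end{document}
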